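\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Mil}{{\cal M}}
\newcommand{\fin}{\hfill$\diamondsuit$\par\medskip}

\begin{document}
\title{On two notions of tameness\\ for regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an M-tame function on a smooth complex affine variety which
has vanishing cycles at infinity in every compactification. Thus M-tameness
does not imply cohomological tameness, an implication left open in the work
of N\'emethi and Sabbah. The function may have any finite number of Morse
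critical points, including none.
\end{abstract}

\section{Introduction}

A non-constant polynomial in one complex variable is a proper map, and
therefore a covering away from its critical values. In several variables
properness is lost, and the fibres may change where there is no critical
point: Broughton's polynomial $x+x^2y$ is a submersion with exactly one
disconnected fibre \cite{br}. Two conditions are commonly imposed to exclude
such behaviour at infinity, and this note compares them.

Let $U$ be an affine manifold, by which we mean a smooth connected complex
affine variety, and let $f:U\to\C$ be a non-constant regular function. For a
smooth real function $\rho$ on $U$, put
\[
\Mil(f,\rho)=\{q\in U:\ df(q)=0\ \hbox{ or }\ d\rho(q)|_{\ker df(q)}=0\}.
\]
The function $f$ is called {\em M-tame} if, for some closed algebraic
embedding $E:U\to\C^N$,
\begin{equation}\label{MT}
\Mil(f,\|E\|^2)\cap\{|f|\leq\tau\}\quad
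\hbox{\em is bounded for every }\tau>0 .
\end{equation}
In other words, all large spheres are transverse to the fibres over a given
disc. This condition was introduced for polynomials by N\'emethi and Zaharia
\cite{nz}, and for affine manifolds in \cite{ns}.

The second condition is algebraic. A {\em compactification} of $f$ consists of
an open immersion $j:U\to X$ into an irreducible variety and a proper
morphism $F:X\to\C$ with $F\circ j=f$. We allow $X$ to be singular and do not
require it to be quasi-projective. If $\phi$ denotes the vanishing cycle
functor, set
\[
\Sigma_c(F)=(X\setminus U)\cap{\rm supp}\ \phi_{F-c}(Rj_*\Q_U),\qquad c\in\C .
\]
Following Sabbah \cite{sa} (see also Katz \cite{ka}), a function $f$ with
isolated critical points is called {\em cohomologically tame} if, for some
compactification,
\begin{equation}\label{CT}
\Sigma_c(F)=\emptyset\quad\hbox{\em for every }c\in\C .
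\end{equation}

Each condition leads to a theory of the Brieskorn lattice and of the spectrum
at infinity \cite{sa,ns,ds}. N\'emethi and Sabbah \cite{ns} proved the
semicontinuity of the spectrum for functions satisfying either of them, and
left open whether one condition implies the other.

The comparison is understood when $U=\C^n$ and one uses only the given
coordinates and the closure of the graph in $\PP^n\times\C$. In that case
(\ref{CT}) is equivalent to Malgrange's condition, by Parusi\'nski \cite{pa},
and it implies (\ref{MT}). P\u aunescu and Zaharia \cite{pz1} found M-tame
polynomials which violate Malgrange's condition. Their polynomials become
linear after an automorphism of $\C^3$, so they are cohomologically tame for
another compactification. To separate the two notions one has to rule out all
compactifications at once, and to our knowledge this has not been done. Our
main result is the following.

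\begin{theorem}\label{main}
There exist an affine manifold $U\subset\C^N$, of some dimension $n\geq4$,
and a regular function $f:U\to\C$ without critical points, such that:\\
i) the restriction of $\|\cdot\|^2$ to each fibre $f^{-1}(t)$ has exactly one
critical point, namely $(t,0,\dots,0)$;\\
ii) $\dim\Sigma_0(F)\geq n-2$ for every compactification $F$ of $f$.\\
In particular, $f$ is M-tame and is not cohomologically tame.
\end{theorem}

Assertion ii) comes from a general obstruction. By a {\em polynomial curve}
in an affine variety $S$ we mean a non-constant morphism $\C\to S$.

\begin{theorem}\label{rigid}
Let $U$ be an affine manifold of dimension $n\geq2$, let $f:U\to\C$ be a
regular function, and let $\pi:U\to S$ be a morphism to an affine variety
$S\subset\C^m$. Suppose that, for some point $p\in S$:\\
a) $\pi(f^{-1}(0))\subset\{p\}$;\\
b) no polynomial curve in $S$ passes through $p$;\\
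c) $d\pi_i\wedge df\not\equiv0$ for some component $\pi_i$ of $\pi$.\\
Then, for every compactification $F$ of $f$, the set $\Sigma_0(F)$ is
non-empty and has dimension at least $n-2$.
\end{theorem}

Theorem \ref{rigid} is an analogue of the classical rigidity lemma, which says
that a morphism contracting one fibre of a proper family with connected fibres
also contracts the nearby ones. It is proved by rescaling punctured discs, in
the manner of Brody \cite{bro}. We apply it to the degeneration of a
contractible threefold to one of its tangent spaces. The threefold is built
from a surface of tom Dieck and Petrie \cite{dp}.

To obtain assertion i), we show in section 2 that multiplication by an affine
space removes the constraint which plurisubharmonicity places on distance
functions. Critical points can then be cancelled by the $h$-cobordism theorem.
Both theorems are proved in section 3. In section 4 we give some consequences,
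among them examples with any number of Morse critical points.

Our examples are set on general affine manifolds, as is the work of N\'emethi
and Sabbah. We do not decide whether an example exists with $U=\C^n$, nor
whether every cohomologically tame function is M-tame for a suitable
embedding.

\section{Distance functions on cylinders}

The squared distance on an affine manifold is strictly plurisubharmonic. Its
minimum along the fibres of a projection $W\times\C^K\to W$ need not be, and
the next statement exhibits a large class of functions obtained in this way.

\begin{prop}\label{cyl}
Let $e:W\to\C^l$ be a closed embedding of an affine manifold, let
$h:W\to\C^r$ and $b:W\to\C^s$ be regular maps, and put
\[
\sigma=\|e\|^2+\frac{\|h\|^2}{1+\|b\|^2}.
\]
Identify $\C^K$, $K=rs$, with the space of $r\times s$ matrices. Then
\begin{equation}\label{emb}
E(w,\Lambda)=\big(e(w),\ h(w)-\Lambda b(w),\ \Lambda\big)
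\end{equation}
is a closed embedding of $W\times\C^K$. For any submanifold $W'\subset W$, the
critical points of $\|E\|^2$ on $W'\times\C^K$ are the points
$(w,\Lambda(w))$, where $w$ is a critical point of $\sigma|_{W'}$ and
\[
\Lambda(w)=\frac{h(w)\,b(w)^*}{1+\|b(w)\|^2}.
\]
\end{prop}

\noindent{\bf Proof.}
The components of $e$ and $\Lambda$ generate the ring of regular functions on
$W\times\C^K$, so $E$ is a closed embedding. Write
$\Lambda=\Lambda(w)+\Lambda'$. Since $h-\Lambda(w)b=h/(1+\|b\|^2)$, the terms
linear in $\Lambda'$ cancel when $\|E\|^2$ is expanded, and we get
\[
\|E(w,\Lambda)\|^2=\sigma(w)+\|\Lambda'b(w)\|^2+\|\Lambda'\|^2 .
\]
The map $(w,\Lambda)\mapsto(w,\Lambda')$ is a diffeomorphism, and the last two
terms form a positive definite quadratic form in $\Lambda'$. The critical
points are therefore given by $\Lambda'=0$ and $d(\sigma|_{W'})(w)=0$.
\fin

\begin{example}
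{\rm The choice of embedding matters in (\ref{MT}), as is known from
\cite{pz2}. Take $f(t,x)=t$ on $\C^2$ and $E(t,x)=(t,x,x^2(1-tx))$. For
$t\neq0$, the function $\|E\|^2-|t|^2$ equals $|t|^{-2}$ at $x=1/t$, and is at
least $|t|^{-4}/64$ on the circle $|1-tx|=1/2$. For small $t$ it has a local
minimum inside this circle, so (\ref{MT}) fails for this embedding although
$f$ is cohomologically tame.}
\end{example}

A contractible affine manifold of dimension at least three is diffeomorphic to
a Euclidean space, by an argument of Ramanujam and Dimca (see \cite{ra,za}).
The second step of the next proof repeats that argument. The last step uses
Quillen's theorem \cite{qu}: if $H(Z,\overline Z)$ is a real bihomogeneous
polynomial which is positive on $\C^{m+1}\setminus\{0\}$, then
$\|Z\|^{2l}H$ is a sum of squared moduli of homogeneous holomorphic
polynomials for all large $l$.

\begin{prop}\label{one}
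Let $V\subset\C^m$ be a contractible affine manifold of dimension $d\geq3$
containing the origin. There exist an integer $k\geq1$ and a polynomial map
$A:\C^m\to\C^r$ such that
\begin{equation}\label{psi}
\psi(v)=\|v\|^2\Big(1+\frac{\|A(v)\|^2}{(1+\|v\|^2)^k}\Big)
\end{equation}
has no critical point on $V\setminus\{0\}$.
\end{prop}

\noindent{\bf Proof.}
Put $\delta(v)=\|v\|^2$. Differentials are taken along $V$ and measured in the
Euclidean metric.

\smallskip\noindent{\em Step 1.}
The gradient of $\delta$ on $V$ is $2v^\top$, where $v^\top$ is the orthogonal
projection of $v$ on $T_vV$. The ratio $\|v^\top\|/\|v\|$ tends to $1$ as
$v\to0$, because $V$ is smooth. It also tends to $1$ as $v\to\infty$.
Otherwise the curve selection lemma would give an arc
$v(s)=v_0s^{-\alpha}+\cdots$ in $V$, with $v_0\neq0$ and $\alpha>0$, along
which the ratio stays away from $1$ as $s\to0^+$. This is impossible, since the
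tangent vector $v'(s)$ is asymptotically parallel to $v(s)$. We may thus fix
$0<\epsilon<R$ such that
\begin{equation}\label{ends}
\|d\log\delta(v)\|\geq1/\|v\|\qquad
\hbox{if }\ 0<\|v\|\leq\epsilon\ \hbox{ or }\ \|v\|\geq R .
\end{equation}
Write $V_a=V\cap\{\|v\|\leq a\}$. We take $\epsilon$ so small that
$V_\epsilon$ is a closed ball of real dimension $2d$.

\smallskip\noindent{\em Step 2.}
By (\ref{ends}), $V_R$ is a deformation retract of $V$, so it is contractible.
A strictly plurisubharmonic Morse function has indices at most $d$
\cite[\S7]{mi1}. Hence $V_R$ is obtained, up to homotopy, from $\partial V_R$
by attaching cells of dimension at least $d\geq3$, and $\partial V_R$ is
connected and simply connected. The cobordism
$C=V_R\setminus{\rm int}\,V_\epsilon$ is simply connected by van Kampen's
theorem, and
$H_*(C,\partial V_\epsilon;{\bf Z})=H_*(V_R,V_\epsilon;{\bf Z})=0$. Its real
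dimension is at least $6$, so it is a product by the $h$-cobordism theorem
\cite[Theorem 9.1]{mi2}.

By uniqueness of collars, there is then a smooth function
$C\to[\epsilon^2,R^2]$ without critical points which equals $\delta$ near
$\partial C$. Extend it by $\delta$ to a function $\psi_0$ on $V$. By
(\ref{ends}) and the compactness of $C$, there is $c>0$ with
\begin{equation}\label{lower}
\|d\log\psi_0(v)\|\geq c/\|v\|,\qquad v\in V\setminus\{0\}.
\end{equation}

\smallskip\noindent{\em Step 3.}
The positive function $\psi_0/\delta$ equals $1$ outside $C$. It therefore
extends to a smooth positive function $\theta_0$ on $\PP^m$. The map
$[Z]\mapsto ZZ^*/\|Z\|^2$ embeds $\PP^m$ in the real vector space of Hermitian
matrices. By the Weierstrass theorem, $\theta_0$ is a limit in $C^1(\PP^m)$ of
functions
\[
\theta=H(Z,\overline Z)/\|Z\|^{2l},
\]
with $H$ real and bihomogeneous of bidegree $(l,l)$. Choose such a $\theta>0$
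for which the differential of $\log(\theta/\theta_0)$ has Fubini--Study norm at
most $c/2$. A tangent vector $w$ at $v\in\C^m$ has Fubini--Study length at most
$\|w\|(1+\|v\|^2)^{-1/2}$. Consequently
\[
\|d\log(\theta/\theta_0)(v)\|\leq\frac{c}{2\|v\|},\qquad v\in V\setminus\{0\}.
\]
Together with (\ref{lower}), this shows that
$\delta\theta=\psi_0\cdot(\theta/\theta_0)$ has no critical point on
$V\setminus\{0\}$.

Multiply $\theta$ by a constant so that $\theta>1$ on $\PP^m$. Quillen's
theorem, applied to the numerator of $\theta-1$, gives
$\theta-1=\|A(v)\|^2/(1+\|v\|^2)^k$ on $\C^m$ for suitable $A$ and $k$. Then
$\psi=\delta\theta$ has the required form.
\fin

\section{Proof of the two theorems}

\subsection{Fibres which collapse to a point}

We first list the properties of vanishing cycles that will be used. Let $F$ be
a holomorphic function on a complex space $X$, and let ${\cal K}$ be a
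constructible complex on $X$.

\smallskip\noindent
(V1) The functor $\phi_F$ commutes with proper direct images and, up to a
shift, with Verdier duality \cite[\S4.2]{di}.

\smallskip\noindent
(V2) Let ${\cal K}$ be the extension by zero of the constant sheaf $\Q$ on the
complement of a closed analytic set $D$, and let $x\in D\cap F^{-1}(0)$. Since
${\cal K}_x=0$, the stalk cohomology of $\phi_F{\cal K}$ at $x$ is
$H^*(M,M\cap D;\Q)$. Here $M$ is the Milnor fibre
$\overline B(x,\epsilon)\cap F^{-1}(t)$, $0<|t|\ll\epsilon\ll1$, in a local
embedding of $X$ \cite[\S4.2]{di}.

\smallskip\noindent
(V3) Let $X$ be embedded in a complex manifold and carry a Whitney
stratification for which ${\cal K}$ is constructible and $F^{-1}(0)$ is a union
of strata. If $Y$ is the intersection of $X$ with a complex submanifold
transverse to all strata, then the restriction of $\phi_F{\cal K}$ to
$Y\cap F^{-1}(0)$ is isomorphic to $\phi_{F|_Y}({\cal K}|_Y)$
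\cite[Lemma 4.3.4]{sc}.

\medskip
Polynomial curves will be produced by the following lemma, in which $\Delta$
is the open unit disc.

\begin{lemma}\label{rescale}
Let $S\subset\C^m$ be a closed algebraic set and let $N_0\geq1$. Let
$\gamma_\nu:\Delta\setminus\{0\}\to S$ be holomorphic maps, each having at $0$
a pole of order between $1$ and $N_0$. Suppose that
\[
\epsilon_\nu:=\limsup_{|z|\to1}\|\gamma_\nu(z)\|\longrightarrow0
\qquad(\nu\to\infty).
\]
Then $S$ contains a polynomial curve through the origin.
\end{lemma}

\noindent{\bf Proof.}
Write
\[
\gamma_\nu(z)=\sum_{k=1}^{N_0}b_{\nu k}z^{-k}+g_\nu(z),
\]
with $g_\nu$ holomorphic in $\Delta$. Cauchy's formula on circles tending to
$|z|=1$ gives $\|b_{\nu k}\|\leq\epsilon_\nu$. The maximum principle then gives
$\|g_\nu\|\leq(N_0+1)\epsilon_\nu$ on $\Delta$.

The numbers $r_\nu=\max_k\|b_{\nu k}\|^{1/k}$ are positive and tend to $0$. The
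largest norm of a coefficient of
$P_\nu(s)=\sum_k b_{\nu k}r_\nu^{-k}s^k$ is $1$. A subsequence therefore
converges to a non-constant polynomial map $P$ with $P(0)=0$. For fixed
$s\neq0$, the points
\[
\gamma_\nu(r_\nu/s)=P_\nu(s)+g_\nu(r_\nu/s)
\]
are defined for large $\nu$, lie in $S$, and converge to $P(s)$ along the
subsequence. Since $S$ is closed, $P(\C)\subset S$.
\fin

\noindent{\bf Proof of Theorem \ref{rigid}.}
We may take $p=0$. Let $F:X\to\C$ be a compactification, and put
$D=X\setminus U$ and $X_0=F^{-1}(0)$.

The normalization of $X$ is finite and is an isomorphism over $U$. By (V1),
passing to it does not change $\dim\Sigma_0(F)$, so we assume that $X$ is
normal. Duality preserves supports and exchanges $Rj_*\Q_U$ and $j_!\Q_U$ up to
a shift. Hence
\[
\Sigma_0(F)=D\cap{\rm supp}\ \phi_F(j_!\Q_U).
\]

Suppose first that $D$ contains an irreducible component $\Gamma$ of $X_0$. Near
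a general point of $\Gamma$ we have $D=\Gamma$, so the Milnor fibre there is
non-empty and disjoint from $D$. By (V2), $\Gamma\subset\Sigma_0(F)$, and
$\dim\Gamma=n-1$. From now on we may therefore assume that
\begin{equation}\label{small}
\dim(D\cap X_0)\leq n-2 .
\end{equation}

\smallskip\noindent{\em Step 1: a polar divisor.}
Let $h$ be a component of $\pi$ with $dh\wedge df\not\equiv0$. As a rational
function on $X$, it has a pole along some prime divisor $D'\subset D$ on which
$F$ is not constant. Indeed, otherwise $h$ would be regular outside finitely
many fibres of $F$, by normality. It would be locally constant on the remaining
fibres, which are compact, and this contradicts the choice of $h$.

Since $F$ is proper, $F(D')=\C$. Thus $D'\cap X_0$ has an irreducible component
$T$ of dimension $n-2$. We shall prove that $T\subset\Sigma_0(F)$.

Let $B$ be the set of points of $D'$ at which $1/h$ is not a regular function on
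$X$. It is Zariski closed, of dimension at most $n-2$, and $1/h$ vanishes on
$D'\setminus B$.

\smallskip\noindent{\em Step 2: a transverse slice.}
Choose a Whitney stratification of $X$ for which $D$, $D'$, $X_0$, $B$ and $T$
are unions of strata. Let $T^\circ$ be the stratum which is dense in $T$, and
let $x\in T^\circ$. Near $x$, all other strata have dimension at least $n-1$.

Embed an affine neighbourhood of $x$ in an affine space, and cut it by an affine
subspace of codimension $n-2$ which is transverse to $T^\circ$ at $x$. Call the
intersection $Y$. By Whitney's condition, the subspace is transverse to all
strata near $x$. Hence, near $x$, the set $Y$ is a surface which is smooth
outside $D$, and $Y\cap D$, $Y\cap D'$ and $Y\cap X_0$ are curves through $x$.
Moreover, by (\ref{small}),
\begin{equation}\label{isol}
Y\cap D\cap X_0=\{x\},\qquad Y\cap B\subset\{x\}
\end{equation}
in a neighbourhood of $x$.

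Fix a small $\epsilon>0$ and put
$M_t=Y\cap\overline B(x,\epsilon)\cap F^{-1}(t)$. Assume, for a contradiction,
that $x\notin\Sigma_0(F)$. By (V2) and (V3),
\begin{equation}\label{acyc}
H^*(M_t,M_t\cap D;\Q)=0\qquad\hbox{for all small }t\neq0 .
\end{equation}

Let $\partial M_t$ be the part of $M_t$ lying on the sphere of radius
$\epsilon$. By (\ref{isol}), $\partial M_0$ is a compact subset of
$f^{-1}(0)\subset U$, and $\pi$ vanishes on it by hypothesis a). Every limit of
points of $\partial M_t$, as $t\to0$, belongs to $\partial M_0$. It follows
that $\partial M_t\subset U$ for small $t$, and that
\begin{equation}\label{bdry}
\sup_{\partial M_t}\|\pi\|\longrightarrow0\qquad(t\to0).
\end{equation}

\smallskip\noindent{\em Step 3: punctured discs.}
For small $t\neq0$, the curve $M_t$ is transverse to the sphere and smooth
outside the finite set $M_t\cap D$. Its normalization is a compact Riemann
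surface with boundary. Let $C$ be a connected component of this surface, and
let $P\subset C$ be the finite set of points lying over $D$. We have
$\partial C\neq\emptyset$, since an affine space contains no compact complex
curve.

The groups in (\ref{acyc}) are the compactly supported cohomology groups of
$M_t\setminus D$, so $H^*(C,P;\Q)=0$. By the exact sequence of the pair, $P$
consists of one point and $H^1(C;\Q)=0$. Thus $C$ is a closed disc, and its
interior minus $P$ is biholomorphic to $\Delta\setminus\{0\}$.

By (\ref{isol}), $F$ is non-constant on each branch at $x$ of the curve
$Y\cap D'$. So $M_t$ contains a point of $D'\setminus B$, and $h$ tends to
infinity at that point. Choose $C$ so that $P$ lies over it. Restricting $\pi$
gives a holomorphic map
\[
\gamma_t:\Delta\setminus\{0\}\longrightarrow S
\]
which is meromorphic at $0$ and has a pole there.

The orders of these poles are bounded independently of $t$. Indeed, there is an
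integer $N_0$ such that every fibre of each algebraic map
$(f,\pi_i):Y\cap U\to\C^2$ has at most $N_0$ isolated points. If the $i$-th
component of $\gamma_t$ has a pole of order $k$, it takes every sufficiently
large value at $k$ distinct points near the pole. These points are isolated in
the corresponding fibre, so $k\leq N_0$.

By (\ref{bdry}), Lemma \ref{rescale} applies along any sequence $t\to0$. It
gives a polynomial curve in $S$ through $p$, contrary to hypothesis b). Hence
$T^\circ\subset\Sigma_0(F)$, and $T\subset\Sigma_0(F)$ because supports are
closed.
\fin

\subsection{Construction of the function}

Consider the surface
\begin{equation}\label{S}
S=\Big\{(x_1,x_2,x_3)\in\C^3:\
\frac{(x_1x_3+1)^4-(x_2x_3+1)^3}{x_3}=1\Big\};
\end{equation}
the left-hand side of the equation is a polynomial. By a theorem of tom Dieck
and Petrie \cite{dp} (see also \cite{za}), $S$ is smooth and contractible. Put
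$u=x_1x_3+1$ and $v=x_2x_3+1$, so that
\begin{equation}\label{uv}
u^4-v^3=x_3\qquad\hbox{on }S .
\end{equation}

\begin{lemma}\label{surface}
No polynomial curve in $S$ passes through $p=(0,-1,1)$. The maximal ideal of
$p$ in $\C[S]$ is generated by $u-1$ and $v$.
\end{lemma}

\noindent{\bf Proof.}
Suppose that there is such a curve, and regard $x_1,x_2,x_3,u,v$ as polynomials
in one variable. Then $x_3\not\equiv0$. The polynomials $u$ and $v$ are prime
to $x_3$ by their definition, and so are prime to each other by (\ref{uv}). They
are not both constant, since otherwise $x_3$, and then $x_1$ and $x_2$, would be
constant. In particular neither of them is zero, and
\[
L=\max(4\deg u,\ 3\deg v)>0 .
\]
As $x_3$ divides both $u-1$ and $v-1$, one of which is non-zero, we have
$\deg x_3\leq L/3$.

The Mason--Stothers theorem \cite{ma} states that if three non-zero coprime
polynomials, not all constant, have sum zero, then their degrees are smaller
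than the number of distinct zeros of their product. Applied to (\ref{uv}), it
gives
\[
L<\deg u+\deg v+\deg x_3\leq\Big(\frac14+\frac13+\frac13\Big)L<L,
\]
which is absurd.

For the second assertion, work modulo $(u-1,v)$. Equation (\ref{uv}) gives
$x_3=1$, and the definitions of $u$ and $v$ then give $x_1=0$ and $x_2=-1$.
\fin

\noindent{\bf Proof of Theorem \ref{main}.}
Let $V=S\times\C\subset\C^4$, with last coordinate $x_4$, and let $o=(p,0)$. By
Lemma \ref{surface}, the components of
\[
a=(u-1,\ v,\ x_4):V\longrightarrow\C^3
\]
generate the maximal ideal of $o$. Thus $a^{-1}(0)=\{o\}$, and $a$ is a local
isomorphism at $o$. Define
\[
W=\{(x,t,\xi)\in V\times\C\times\C^3:\ a(x)=t\xi\}.
\]
This is the usual deformation of $V$ to the normal cone of $o$.

Over $t\neq0$, the variety $W$ is isomorphic to $V\times\C^*$. At every point
where $x=o$, and in particular along $t=0$, the functions $(t,\xi)$ are local
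coordinates on $W$. Hence $W$ is an affine manifold of dimension $4$, and
$t:W\to\C$ is a submersion whose zero fibre is $\{o\}\times\{0\}\times\C^3$.

On $V$ we can write $x-o=c(x)a(x)$, where $c$ is a $4\times3$ matrix of regular
functions. Then $y=c(x)\xi$ is a regular map $W\to\C^4$, and
\begin{equation}\label{y}
x=o+ty,\qquad \xi=a(o+ty)/t .
\end{equation}
The last expression is a polynomial in $(t,y)$, because $a(o)=0$. It follows
that $e=(t,y)$ is a closed embedding of $W$ in $\C^5$. The map $y$ identifies
the fibre over $t\neq0$ with $t^{-1}(V-o)$, and the fibre over $0$ with a linear
subspace of $\C^4$.

The threefold $V-o$ is contractible. Let $A$, $k$ and $\psi$ be given for it by
Proposition \ref{one}. By the multinomial formula, there is a polynomial map
$b_0$ on $\C^4$ with $(1+\|z\|^2)^k=1+\|b_0(z)\|^2$. Apply Proposition
\ref{cyl} to $W$, with
\[
e=(t,y),\qquad h=y\otimes A(ty),\qquad b=b_0(ty).
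\]
The resulting function is
\[
\sigma=|t|^2+\|y\|^2\Big(1+\frac{\|A(ty)\|^2}{(1+\|ty\|^2)^k}\Big).
\]
On the fibre over $t\neq0$ it equals $|t|^2+|t|^{-2}\psi(x-o)$. On the fibre
over $0$ it is a positive multiple of $\|y\|^2$. In both cases its only critical
point is $y=0$, where $h=0$.

Now let $U=W\times\C^K$, embedded by (\ref{emb}), and let $f=t$. This function
is a submersion. By Proposition \ref{cyl}, the only critical point of $\|E\|^2$
on $f^{-1}(t)$ is given by $y=0$ and $\Lambda=0$, and its image under $E$ is
$(t,0,\dots,0)$. This proves i), and with it (\ref{MT}).

Finally, let $\pi:U\to S$ be given by $(x_1,x_2,x_3)$. It sends $f^{-1}(0)$ to
$p$, and it maps every other fibre submersively onto $S$. By Lemma
\ref{surface}, the hypotheses of Theorem \ref{rigid} are satisfied. This proves
ii).
\fin

\begin{remark}
{\rm An M-tame function without critical points is a smooth fibre bundle, by
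the usual argument with Ehresmann's theorem \cite{nz,ns}. The fibres of our
function are contractible. So the vanishing cycles in assertion ii) are not
detected by any change in the topology of the fibres.}
\end{remark}

\section{Some consequences}

We keep the notation of section 3.2. Since Theorem \ref{rigid} uses only the map
$\pi$, its conclusion passes to the varieties which dominate $U$.

\begin{corollary}\label{dom}
Let $\alpha:U'\to U$ be a dominant morphism of affine manifolds, and let $f'$ be
a regular function on $U'$ such that $f\circ\alpha=(f')^d$ for some $d\geq1$.
Then $f'$ is not cohomologically tame.
\end{corollary}

\noindent{\bf Proof.}
The map $\pi\circ\alpha$ sends the zero fibre of $f'$ to $p$. A non-zero
differential form has non-zero pull-back under a dominant morphism, so
hypothesis c) of Theorem \ref{rigid} holds as well.
\fin

In particular, the vanishing cycles at infinity cannot be removed by adding
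variables or by a base change $t=s^d$. The corollary also lets us introduce
critical points.

\begin{theorem}
Let $\mu\geq0$, and let $c_1,\dots,c_\mu$ be distinct complex numbers. There is
an M-tame function on an affine manifold which is not cohomologically tame and
has exactly $\mu$ critical points, all non-degenerate, with critical values
$c_1,\dots,c_\mu$.
\end{theorem}

\noindent{\bf Proof.}
Put $\rho=\|E\|^2$ and $\zeta=(\xi,\Lambda):U\to\C^{n-1}$. By (\ref{y}) and the
relation $y=c(x)\xi$, the conditions $y=0$ and $\xi=0$ are equivalent. Hence
$\{\zeta=0\}$ is the line $\ell=\Mil(f,\rho)$. Along $\ell$ we have
$\rho=|t|^2$, and $(t,\zeta)$ are local coordinates on $U$. Set
$g(t)=\prod_i(t-c_i)$ and
\[
U'=\Big\{(q,\eta)\in U\times\C^{n-1}:\
\sum_{i=1}^{n-1}\zeta_i(q)\eta_i=g(t)\Big\},\qquad f'=t .
\]

Over $U\setminus\ell$, the hypersurface $U'$ is a bundle of affine spaces, and
$f'$ is a submersion there. At a point over $\ell$ we have $g(t)=0$ and
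$g'(t)\neq0$, so $(\zeta,\eta)$ are local coordinates on $U'$. Thus $U'$ is an
affine manifold, and the critical points of $f'$ are the $\mu$ non-degenerate
points $\zeta=\eta=0$, $t=c_i$. By Corollary \ref{dom}, $f'$ is not
cohomologically tame.

Write $d_f$ for the differential along the fibres of $f$. On the closed
semialgebraic set $\{\rho\geq1+|t|^2\}\subset U$, neither $\zeta$ nor $d_f\rho$
vanishes. A continuous semialgebraic function on a closed set has polynomial
growth \cite[Proposition 2.6.2]{bcr}. So there are a constant $C$ and an integer
$m\geq2$ such that
\begin{equation}\label{growth}
|g(t)|^2\,\big\|d_f(\|\zeta\|^{-2})\big\|
\leq C(1+\rho)^{m-2}\|d_f\rho\|\qquad\hbox{where }\rho\geq1+|t|^2 .
\end{equation}
The function $\rho'=(1+\rho)^m-1+\|\eta\|^2$ is the squared norm of a closed
embedding of $U'$. Its components are the $\eta_i$ and positive multiples of the
monomials of degrees $1,\dots,m$ in the components of $E$.

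Let $(q,\eta)\in\Mil(f',\rho')$, with $|t|\leq\tau$. If $q\in\ell$, then
$\eta=0$, since multiplying $\eta$ by a real scalar preserves the fibre of $f'$.
There are only finitely many such points. If $q\notin\ell$, then $\eta$ is the
point of least norm in the affine space over $q$, so
$\|\eta\|=|g(t)|/\|\zeta\|$. Moreover, $q$ is a critical point of
$(1+\rho)^m+|g(t)|^2\|\zeta\|^{-2}$ on its fibre, and therefore
\begin{equation}\label{balance}
m(1+\rho)^{m-1}\|d_f\rho\|=|g(t)|^2\,\big\|d_f(\|\zeta\|^{-2})\big\| .
\end{equation}
By (\ref{growth}), either $\rho<1+\tau^2$ or $m(1+\rho)\leq C$. Hence $q$ stays
in a compact set, on which the left-hand side of (\ref{balance}) is bounded.

It remains to bound $\eta$. Near $\ell$, within this compact set, $\zeta$ is a
system of coordinates on the fibres, so
$\|d_f(\|\zeta\|^{-2})\|\geq c'\|\zeta\|^{-3}$ for some $c'>0$. There
(\ref{balance}) gives $\|\eta\|^2=O(\|\zeta\|)$. On the rest of the compact set,
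$\|\zeta\|$ is bounded below, so $\eta$ is again bounded. This proves (\ref{MT})
for $f'$.
\fin

We end with a characterization of contractibility by distance functions. It is
an algebraic counterpart of the cancellation of critical points on subcritical
Stein manifolds, for which we refer to \cite{ce}.

\begin{prop}
An affine manifold $V$ is contractible if and only if, for some $k$, there is a
closed algebraic embedding of $V\times\C^k$ in an affine space which passes
through the origin and on which $\|\cdot\|^2$ has no other critical point.
\end{prop}

\noindent{\bf Proof.}
Given such an embedding, the gradient flow of $\|\cdot\|^2$ retracts
$V\times\C^k$ onto a small ball. Conversely, let $V$ be contractible, and embed
$V\times\C^3$ in an affine space so that it contains the origin. Take $A$ and
$\psi$ from Proposition \ref{one}, and apply Proposition \ref{cyl} with
$e(v)=v$, $h(v)=v\otimes A(v)$, and $b$ chosen so that $1+\|b\|^2$ is the
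denominator in (\ref{psi}). Then $\sigma=\psi$, and the embedding (\ref{emb})
has the required property.
\fin

\end{document}
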